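\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\Adach}{\widehat{\mathrm{A}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\allowdisplaybreaks

\title[The chiral anomaly without spatial compactness]{The chiral anomaly on space-times with noncompact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the formula of B\"ar and Strohmaier for the charge created from the vacuum of a Weyl field to noncompact Cauchy hypersurfaces, without assuming a spectral gap.
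On asymptotically flat space-times of even dimension $d+1\ge4$ the $\eta$-invariants exist, and the charge is a Fredholm index given by the same expression as in the compact case, provided the time derivatives of the background decay like $|x|^{-\nu}$ with $\nu>d-1$.
This range is optimal.
If the time dependence is confined to a compact set, a relative formula holds for every complete Cauchy hypersurface.
In that generality the charge can be fractional or infinite, and we give a condition on the ends which makes it an integer.
\end{abstract}
\maketitle

\section{Introduction}

A classical Weyl field carries a conserved charge. After quantization, a time-dependent gravitational or gauge field can create this charge out of the vacuum. This is the chiral anomaly of Adler, Bell, and Jackiw \cite{Adler,BJ}. The amount of charge is governed by index theory, which usually needs compactness or a spectral gap. Minkowski space and the space-times describing isolated systems offer neither: the spectrum of their massless Dirac operator is the whole real line.\\

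\emph{Some historical remarks.}
Charge creation by gravitational fields was found by Gibbons \cite{Gibbons}. The relation between vacuum charge and spectral asymmetry is reviewed in \cite{NS}. Matsui \cite{Matsui} computed the index of the scattering operator for gauge fields on Minkowski space, and Bunke and Hirschmann \cite{BH} generalized his result. No $\eta$-invariant occurs in their formulas.

B\"ar and Strohmaier \cite{BS16} derived the anomaly in Lorentzian signature from their index theorem \cite{BS19}. For a spatially compact space-time with product structure near two Cauchy hypersurfaces, they proved that the right-handed charge created in the region $M$ between them is
\begin{equation}\label{eq:BS}
Q=-\int_M\Adach\wedge\ch(\nabla^E)+\frac{h(D_1)-h(D_2)+\eta(D_1)-\eta(D_2)}2 .
\end{equation}
Here $D_1,D_2$ are the Dirac operators of the hypersurfaces and $h$ is the dimension of the kernel. They raised the problem of removing spatial compactness. Shen and Wrochna \cite{SW} asked in particular for an index formula on perturbations of Minkowski space.\\

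\emph{The present article.}
We prove \eqref{eq:BS} for asymptotically flat space-times with Cauchy hypersurfaces of odd dimension $d\ge3$. The metric may approach the flat one at an arbitrarily slow power rate, and zero modes are allowed. The time derivatives of metric and connection have to be $O(|x|^{-\nu})$ for some $\nu>d-1$. We show that every term in \eqref{eq:BS} then exists and that $Q$ is a Fredholm index. For $\nu=d-1$ both the formula and the integrality of $Q$ fail, already on Minkowski space.

If the background is static outside a compact set, we need no assumption at infinity except completeness. The charge density then differs from the relative $\eta$-density, including the zero modes, by a compactly supported density with integral $-\int_M\Adach\wedge\ch(\nabla^E)$. Examples show that the charge itself can be any real number, or infinite. It is an integer under a mild low-energy condition on the ends. For arbitrary time dependence with bounded geometry we obtain \eqref{eq:BS} on every bounded region, up to a flux which is controlled by the time dependence near its boundary. These results are collected in Theorem~\ref{main}.

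The proof splits the vacuum projection into a part with finite propagation, in the manner of \cite{CGT}, and a low-energy part. The first part can be transplanted to a closed manifold, as in the relative index theorem of Gromov and Lawson \cite{GL}, and there \eqref{eq:BS} applies. The second part is nonlocal and discontinuous at zero energy. Its effect on the formula cancels without any spectral assumption. To obtain finiteness and integrality we control it by a Hardy inequality.\\

\emph{More recent related work.}
The closest result is the local index theorem of B\"ar and Strohmaier \cite{BS24}. It allows noncompact Cauchy hypersurfaces, but the spectral theory on them is developed under the assumption that $0$ is not in the essential spectrum, and the global formula is for compact ones. Braverman \cite{Braverman} treats noncompact hypersurfaces with a confining Callias potential, and Damaschke \cite{Damaschke} treats Galois coverings by means of the $\Gamma$-index. The extensions to infinite times \cite{SW,Amar} and to group actions \cite{IR} assume spatial compactness. Relative $\eta$-invariants on open manifolds are studied in \cite{Bunke,Mueller,Shi}. The spectral shift function of massless Dirac operators on $\R^d$ at zero energy is analyzed in \cite{CGL}. Our condition on the ends is in the spirit of Carron's non-parabolicity at infinity \cite{Carron}.

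\section{The setup}

\subsection{The space-time and the Weyl equation}\label{sec:setup}
Let $\Sigma$ be a connected spin manifold of odd dimension $d$ and let $X=\R\times\Sigma$ carry the metric $dt^2-g_t$. Let $E\to X$ be a Hermitian bundle with compatible connection $\nabla^E$. Parallel transport along the $t$-lines turns it into a bundle over $\Sigma$ with a family of connections $\nabla_t$. We assume throughout:
\begin{itemize}
\item $(g_t,\nabla_t)$ is independent of $t$ near $(-\infty,0]$ and near $[T,\infty)$;
\item $g_T$ is complete and $c^{-2}g_T\le g_t\le c^2g_T$ for some $c\ge 1$.
\end{itemize}
Then $X$ is globally hyperbolic. We put $\Sigma_1=\{0\}\times\Sigma$, $\Sigma_2=\{T\}\times\Sigma$, and $M=[0,T]\times\Sigma$. Distances, balls $B(x,L)$, and the volume element $\mathrm{dA}$ refer to $g_T$. We call $X$ \emph{static} over a subset of $\Sigma$ if $(g_t,\nabla_t)$ does not depend on $t$ there. A lapse function can be removed by a conformal change, which affects neither the Weyl equation nor the $\Adach$-form. In this way static regions such as the Schwarzschild exterior of a star are included.

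Using parallel transport and half-densities, we let the twisted Dirac operators $D(t)$ of the slices act in one Hilbert space $L^2$ over $\Sigma_2$. They are essentially selfadjoint on compactly supported sections. With the sign conventions of \cite{BS19} the Weyl equation reads $\partial_tu=iD(t)u$. Its evolution operator $U$ from time $0$ to time $T$ is unitary and has propagation speed at most $c$. We write
\[
D_1=D(0),\qquad D_2=D(T),\qquad P_j=1_{[0,\infty)}(D_j),\qquad \Delta=P_1-U^{-1}P_2U .
\]
If an operator $A$ has a continuous kernel, $\tr A(x,x)$ is a density on $\Sigma$. If $A$ is also of trace class, this density is integrable with integral $\Tr A$.

\subsection{The charge density}
The projections $P_j$ define the vacuum states of observers on $\Sigma_j$. We will see that $\Delta$ has a smooth kernel. By the computation in \cite[Secs.~3.6, 3.7]{BS16}, which is local, the normal component of the relative current of the two vacua is the density
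\[
q(x)=\tr\Delta(x,x).
\]
The created charge is $Q=\int_\Sigma q$, whenever this makes sense. We use the following result.

\begin{theorem}[{\cite[Thm.~3.1]{BS16}, \cite[Thm.~6.5]{BS19}}]\label{thm:closed}
If $\Sigma$ is closed, then $\Delta$ has a smooth kernel and $Q=\int_\Sigma q$ is given by \eqref{eq:BS}.
\end{theorem}

For orthogonal projections $P,P'$ with compact difference, $\ind(P,P')$ denotes the index of the Fredholm operator $P':\operatorname{ran}P\to\operatorname{ran}P'$. It is additive, it vanishes if $\|P-P'\|<1$, and it equals $\Tr(P-P')$ if $P-P'$ is of trace class \cite{ASS}.

\subsection{Functions of the Dirac operator}
Let $D$ be a twisted Dirac operator on a complete manifold. Two standard facts will be used repeatedly.
\begin{enumerate}
\item[(a)] If $f$ is smooth and bounded and its Fourier transform is supported in $[-a,a]$, then $f(D)u$ is supported within distance $a$ of the support of $u$ and depends only on $D$ there.
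\item[(b)] If $f$ is a bounded, rapidly decreasing Borel function, then $f(D)$ has a smooth kernel, and $\chi f(D)$ is of trace class for bounded $\chi$ of compact support. Local $C^j$-norms of the kernel are bounded in terms of the local geometry and $\sup\langle\lambda\rangle^k|f(\lambda)|$, where $k=k(j,d)$.
\end{enumerate}
The first is finite propagation speed and the second is elliptic regularity. Both hold, with a different speed, for any symmetric elliptic first-order operator with bounded principal symbol.

Fix an even real function $b\in C_0^\infty(-\frac12,\frac12)$ with $b(0)=\frac1{2\pi}$ and put
\begin{equation}\label{eq:phi}
\varphi(\lambda)=\frac12+\int b(y)\frac{\sin y\lambda}{y}\,dy,\qquad r=1_{[0,\infty)}-\varphi .
\end{equation}
Then (a) applies to $\varphi$ and (b) applies to $r$. The function $r$ is smooth except for a jump at $0$.

\subsection{Cut-off space-times and closed models}
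For $\zeta\in C_0^\infty(\Sigma;[0,1])$ let $X_\zeta$ be the space-time with data
\[
g_T+\zeta(g_t-g_T),\qquad \nabla_T+\zeta(\nabla_t-\nabla_T).
\]
It agrees with $X$ where $\zeta=1$, is static where $\zeta=0$, and has the same final operator $D_2$. Choose a compact smooth domain containing a large neighborhood of the support of $\zeta$, and double it. Extend $(g_T,\nabla_T)$ from that neighborhood to the double, and keep the time dependence of $X_\zeta$. This gives a spatially compact space-time, which we call a \emph{closed model}. Every compact part of $X$ is contained in a closed model.

By (a) and (b), the two-point function of the vacuum on $\Sigma_j$ differs locally near $\Sigma_j$ from that of a closed model by a smooth kernel. Hence these vacua are Hadamard states.

\subsection{The $\eta$-density}
Let $h_D(x)$ be the pointwise trace of the projection onto $\ker D$, and put
\[
\eta_D(x)=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\tr\big(De^{-sD^2}\big)(x,x)\,ds,\qquad \xi_D=\frac{h_D+\eta_D}2 .
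\]
When these densities are integrable, we denote their integrals by $h(D)$, $\eta(D)$, and $\xi(D)$. On closed manifolds these are the usual invariants.

\begin{lemma}\label{lem:eta}
On every complete manifold $\xi_D$ is well defined, and
\begin{equation}\label{eq:xisplit}
\xi_D(x)=\xi^{\loc}_D(x)+\tr r(D)(x,x),
\end{equation}
where $\xi_D^{\loc}$ is continuous and $\xi^{\loc}_D(x)$ depends only on $D$ on the unit ball about $x$.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be defined like $\varphi$, with $b(y)$ replaced by $\frac1{2\pi}e^{-y^2/4s}$. Then $\partial_s\Phi_s(\lambda)=(4\pi s)^{-1/2}\lambda e^{-s\lambda^2}$, and $\Phi_s\to\frac12(1+\operatorname{sgn})$ as $s\to\infty$. By (b) and Fubini's theorem, the integral defining $\eta_D$ converges at infinity, and
\begin{equation}\label{eq:xilim}
\xi_D(x)=\lim_{s\to0}\tr\big(1_{[0,\infty)}-\Phi_s\big)(D)(x,x)
\end{equation}
provided this limit exists. Choose an even $\beta\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and put
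\begin{equation}\label{eq:fs}
f_s(\lambda)=\int\beta(y)\Big(b(y)-\tfrac1{2\pi}e^{-y^2/4s}\Big)\frac{\sin y\lambda}y\,dy .
\end{equation}
This is a Schwartz function, and $1_{[0,\infty)}-\Phi_s=r+f_s+O(s^\infty)$ with error in the Schwartz topology. By (a), $F(s)=\tr f_s(D)(x,x)$ can be computed on a closed manifold containing the unit ball about $x$. There $\tr(De^{-sD^2})(x,x)$ has an asymptotic expansion in half-odd powers of $s$ \cite[Ch.~2]{BGV}, and it is $O(s^{1/2})$ by Bismut and Freed \cite[Thm.~2.4]{BF}. Hence
\begin{equation}\label{eq:F}
F(s)\sim\xi_D^{\loc}(x)+c_1(x)s+c_2(x)s^2+\cdots\qquad(s\to0),
\end{equation}
locally uniformly in $x$. This defines $\xi_D^\loc$ and proves the lemma.
\end{proof}

\section{Charge creation and the chiral anomaly}

\subsection{The defect}
Let $\alpha$ be the density on $\Sigma$ obtained by integrating $\Adach\wedge\ch(\nabla^E)$ over $t\in[0,T]$. Write $\xi_j=\xi_{D_j}$, and introduce
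\[
K=\varphi(D_1)-U^{-1}\varphi(D_2)U,\qquad N=r(D_2)-U^{-1}r(D_2)U .
\]
Then
\begin{equation}\label{eq:Dsplit}
\Delta=K+N+r(D_1)-r(D_2).
\end{equation}
The kernel of $N$ is smooth, because $U$ preserves compactly supported distributions and $U^{-1}$ preserves smooth sections. By finite propagation speed, $K$ can be computed locally in a closed model. There its kernel is smooth by Theorem~\ref{thm:closed} and \eqref{eq:Dsplit}. Thus $K$ and $\Delta$ have smooth kernels.

We measure the failure of \eqref{eq:BS} by the \emph{defect} $\Theta=q-\xi_1+\xi_2+\alpha$. By \eqref{eq:xisplit} and \eqref{eq:Dsplit},
\begin{equation}\label{eq:Theta}
\Theta(x)=\kappa(x)+\tr N(x,x),\qquad \kappa(x)=\tr K(x,x)-\xi_1^\loc(x)+\xi_2^\loc(x)+\alpha(x).
\end{equation}
Note that $r(D_1)$ has dropped out. Finite propagation speed gives a number $L_0=L_0(c,T)$ with the following properties. The kernel of $K$ is supported within distance $L_0$ of the diagonal. The quantities $K(\cdot,x)$ and $\kappa(x)$ depend only on $X$ over $B(x,L_0)$, while $\tr N(x,x)$ depends only on this and on $D_2$. If $X$ is static over $B(x,L_0)$, then $U=e^{iTD_2}$ on sections supported near $x$, and all three quantities vanish.

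\subsection{Time dependence in a compact set}

\begin{prop}\label{prop:compact}
If $X$ is static outside a compact subset of $\Sigma$, then $K$ and $N$ are of trace class, $\Theta$ has compact support, and $\int_\Sigma\Theta=0$.
\end{prop}

\begin{proof}
The kernel of $K$ is smooth and compactly supported, and $\Theta$ has compact support. The unitary operator $W=e^{-iTD_2}U$ is the identity on sections supported outside some compact set $Z$. Hence $W^{\pm1}-1=1_Z(W^{\pm1}-1)1_Z$. By (b), both summands in
\[
N=(1-W^{-1})r(D_2)+W^{-1}r(D_2)(1-W)
\]
are of trace class. Their traces cancel by cyclicity, so $\Tr N=0$.

It remains to show that $\int\kappa=0$. Take a closed model with $\zeta=1$ on a large neighborhood of the region where $X$ is not static. It has the same compactly supported density $\kappa$. In the model we have $\int\Theta=0$ by Theorem~\ref{thm:closed} and $\Tr N=0$ by the above. So $\int\kappa=0$ by \eqref{eq:Theta}.
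\end{proof}

\subsection{The flux through a boundary}
We say that $X$ has \emph{bounded geometry} if $g_T$ has positive injectivity radius, and if the curvatures of $g_T$ and $\nabla_T$ and the tensors $g_t$ and $\nabla_t-\nabla_T$ are bounded together with all their derivatives in space and time. We measure the time dependence by
\[
\eps(x)=\sup_t\big(|\partial_tg_t|+|\partial_t\nabla_t|\big)(x),\qquad \eps_L(x)=\sup_{B(x,L)}\eps .
\]
A quantity is called \emph{small at $x$} if for each $\theta\in(0,1)$ it is bounded by $C_\theta\,\eps_L(x)^\theta$, where $L$ and $C_\theta$ depend only on the bounds for the geometry.

We need an elementary interpolation inequality. Let $A$ be a kernel on a product of two coordinate balls, with $C^j$-norm at most $M_j$ and with $|(v,Au)|\le\delta\|u\|_{H^1}\|v\|_{H^1}$. Testing against mollifiers of width $\ell\le1$ with vanishing moments gives $|A|\le C(\delta\ell^{-d-2}+M_j\ell^j)$ on smaller balls. Therefore
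\begin{equation}\label{eq:interp}
|A|\le C\big(\delta+\delta^\theta M_j^{1-\theta}\big),\qquad\theta=\frac j{j+d+2}.
\end{equation}

\begin{lemma}\label{lem:small}
If $X$ has bounded geometry, then $\sup_y|K(y,x)|$, $\xi_1^\loc(x)-\xi_2^\loc(x)$, $\alpha(x)$, and $\Theta(x)$ are small at $x$.
\end{lemma}

\begin{proof}
By interpolation, all derivatives of $\partial_tg_t$ and $\partial_t\nabla_t$ are small. So are the coefficients of $D(t)-D_2$. Each term of $\alpha$ contains a curvature component with a $dt$-leg, so $\alpha$ is small.

Let $u$ be supported in $B(x,L_0+1)$ with $\|u\|_{H^1}\le1$. By Duhamel's formula and finite propagation speed, the norms
\[
\|(U-e^{iTD_2})u\|\qquad\text{and}\qquad |y|^{-1}\|(e^{iyD_1}-e^{iyD_2})u\|,\quad |y|\le1,
\]
are small at $x$. Using \eqref{eq:phi} and \eqref{eq:fs}, we see that $(v,Au)$ is small at $x$ for any two such sections $u,v$, when $A$ is one of $K$, $N$, and $f_s(D_1)-f_s(D_2)$. The last bound is uniform in $s\le1$.

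By Lemma~\ref{lem:uniform}, (b), and \eqref{eq:Dsplit}, the kernels of $K$ and $N$ are uniformly bounded in every $C^j$. So \eqref{eq:interp} shows that $K(y,x)$ and $N(x,x)$ are small.

The $C^j$-norms of the kernels of $f_s(D_1)$ and $f_s(D_2)$ grow at most polynomially in $1/s$. Hence for each $\theta<1$ there is an $m$ such that the two functions $F$ from \eqref{eq:F} satisfy
\[
|F_1(s)-F_2(s)|\le C\eps_L(x)^\theta s^{-m}.
\]
The expansion \eqref{eq:F} is uniform in $x$, since each remainder estimate for the heat parametrix involves only finitely many derivatives of the data near $x$. Given $k$, choose $a_1,\dots,a_k$ with $\sum_ia_i=1$ and $\sum_ia_ii^l=0$ for $0<l<k$. Then $\xi^\loc=\sum_ia_iF(is)+O(s^k)$, and so
\[
|\xi_1^\loc-\xi_2^\loc|(x)\le C\big(s^k+\eps_L(x)^\theta s^{-m}\big).
\]
Optimizing in $s$ gives the exponent $\theta k/(k+m)$, which is as close to $1$ as we wish. The claim for $\Theta$ follows from \eqref{eq:Theta}.
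\end{proof}

\begin{prop}\label{prop:flux}
If $X$ has bounded geometry, there is an $L$ such that for every $\theta\in(0,1)$ and every bounded Borel set $G\subset\Sigma$,
\[
\Big|\int_G\Theta\Big|\le C_\theta\int_{\dist(x,\partial G)\le L}\eps_L(x)^\theta\dA(x).
\]
The constant $C_\theta$ does not depend on $G$.
\end{prop}

\begin{proof}
Choose $\zeta$ equal to $1$ within distance $L_0$ of $G$ and to $0$ beyond distance $L_0+1$, with bounds on its derivatives independent of $G$. Then $X_\zeta$ has uniformly bounded geometry, and its function $\eps$ is at most that of $X$. Since $X_\zeta$ has the same operator $D_2$, its defect $\Theta_\zeta$ agrees with $\Theta$ on $G$. By Proposition~\ref{prop:compact},
\[
\int_G\Theta=-\int_{\Sigma\setminus G}\Theta_\zeta .
\]
The integrand on the right vanishes beyond distance $2L_0+1$ from $G$. Now apply Lemma~\ref{lem:small} to $X_\zeta$.
\end{proof}

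\subsection{Low energies}\label{sec:low}
Let $B$ be the selfadjoint closure of a symmetric elliptic first-order operator with bounded principal symbol on a complete manifold $\Sigma'$. We call $B$ \emph{infrared regular} if $\ker B$ is finite-dimensional and there is a $\sigma>1$ such that for each compact $Z\subset\Sigma'$,
\begin{equation}\label{eq:IR}
\|u\|_{L^2(Z)}\le C_Z\big\||B|^\sigma u\big\|\qquad\text{for all }u\in\operatorname{dom}|B|^\sigma\text{ with }u\perp\ker B .
\end{equation}
Fredholm operators are infrared regular, but no gap is needed. Suppose that $B$ satisfies a Hardy inequality $\|\varrho^{-1}u\|\le C\|Bu\|$, where $\varrho\ge1$ is smooth with bounded gradient. Operator monotonicity of fractional powers gives
\begin{equation}\label{eq:Heinz}
\|\varrho^{-\gamma}u\|\le C^\gamma\big\||B|^\gamma u\big\|,\qquad0\le\gamma\le1 .
\end{equation}
Apply the Hardy inequality to $\varrho^{-\gamma}u$. For small $\gamma>0$ the commutator term can be absorbed, and
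\[
\|\varrho^{-1-\gamma}u\|\le2C\|\varrho^{-\gamma}Bu\|\le C'\big\||B|^{1+\gamma}u\big\| .
\]
So $B$ is infrared regular.

Suppose now that $D$ on $\Sigma$ and $B$ on $\Sigma'$ are identified outside compact sets. Let $\chi$ be a smooth real function supported in the common part and equal to $1$ near infinity. We regard $\chi$ as an operator between the two $L^2$-spaces. If such a $B$ can be chosen infrared regular, we say that $D$ has \emph{infrared regular ends}. This imposes no condition on the compact part of $\Sigma$, so $D$ itself may have zero modes.

\begin{lemma}\label{lem:trace}
For each Schwartz function $f$, the operator $f(D)-\chi f(B)\chi$ is of trace class. If $B$ is infrared regular, the same is true for $f=r$.
\end{lemma}

\begin{proof}
Since $f(D)(1-\chi^2)$ is of trace class, it suffices to treat $f(D)\chi-\chi f(B)$. The operator $V=D\chi-\chi B$ is a compactly supported bundle map. Fix $k>d$.

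If $f$ is a Schwartz function, write $f(\lambda)=f_0(\lambda)(\lambda+i)^{-k}$. Then
\[
f(D)\chi-\chi f(B)=\big(f_0(D)\chi-\chi f_0(B)\big)(B+i)^{-k}-\sum_{j=1}^kf_0(D)(D+i)^{-j}V(B+i)^{j-k-1}.
\]
The sum is of trace class by (b). So is the first term, by Fourier inversion and Duhamel's formula, because $V(B+i)^{-k}$ is of trace class.

Up to a Schwartz function, $r$ equals $m1_{[0,\infty)}$, where $m\in C_0^\infty(\R)$ is $1$ near $0$. Let $P=1_{[0,\infty)}(D)$ and $P^\perp=1-P$. Let $P_B^+$, $P_B^0$, $P_B^-$ be the positive, zero, and negative spectral projections of $B$. By the first part, it remains to treat
\[
\big(P\chi-\chi(P_B^++P_B^0)\big)m(B)=\big(P\chi P_B^--P^\perp\chi P_B^+-P^\perp\chi P_B^0\big)m(B).
\]
The last term has finite rank. Differentiate $e^{-s|D|}P\chi P_B^-e^{-s|B|}$ in $s$, and note that $P_B^-e^{-s|B|}\to0$ strongly as $s\to\infty$. This gives
\[
P\chi P_B^-m(B)=\int_0^\infty e^{-s|D|}PVe^{-s|B|}m(B)P_B^-\,ds .
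\]
The term $P^\perp\chi P_B^+m(B)$ has the same form, up to sign.

Let $u\perp\ker B$ and $w=e^{-s|B|}m(B)u$. Choose $k>\max(d,\sigma)$ and compact neighborhoods $Z\Subset Z'$ of the support of $V$. Elliptic regularity and \eqref{eq:IR} give
\[
\|w\|_{H^k(Z)}\le C\big(\|w\|_{L^2(Z')}+\|B^kw\|\big)\le C'(1+s)^{-\sigma}\|u\| .
\]
Thus both integrands have trace norm $O((1+s)^{-\sigma})$, which is integrable.
\end{proof}

\subsection{The $\eta$-invariant of an asymptotically Euclidean manifold}\label{sec:AE}
Let $d\ge3$. We call $X$ \emph{asymptotically flat} if, outside a compact set, $\Sigma$ is identified with the complement of a ball in $\R^d$ and $E$ is trivialized so that $\nabla_t=\mathrm d+A_t$, with
\begin{equation}\label{eq:AF}
\partial_t^j\partial_x^I(g_t-g_{\mathrm{eucl}})=O(|x|^{-\tau-|I|}),\qquad\partial_t^j\partial_x^IA_t=O(|x|^{-1-\tau-|I|})
\end{equation}
for some $\tau\in(0,1)$, all $j$, and all multi-indices $I$, uniformly in $t$. Finitely many ends are treated in the same way, with one copy of $\R^d$ for each. An asymptotically flat space-time has bounded geometry.

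Let $D$ be one of the operators $D(t)$, and let $D_0$ be the flat Dirac operator on $\R^d$. Trivialize spinors on the end by the frame $g_T^{-1/2}\partial_j$. Then $D-D_0=a^j\partial_j+a^0$, where the $a^j$ are symbols of order $-\tau$ and $a^0$ is a symbol of order $-1-\tau$. Choose a smooth function $\zeta_0$ that vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. On $\R^d$ define the \emph{reference operator}
\[
B=D_0+\zeta_0(x/R_0)\,(D-D_0)\,\zeta_0(x/R_0).
\]
The Euclidean Hardy inequality gives
\begin{equation}\label{eq:BD0}
\|\jx^\tau(B-D_0)u\|\le C\|\nabla u\|=C\|D_0u\|,
\end{equation}
with $C$ independent of $R_0$. Since $B=D_0$ on $|x|\le R_0$, we can fix $R_0$ so large that $\|Bu\|$ is comparable to $\|\nabla u\|$. Then $B$ is injective, satisfies the Hardy inequality with $\varrho=\jx$, and is infrared regular. With $\chi$ as in Section~\ref{sec:low}, put
\[
p=\varphi(D)+\chi r(B)\chi,\qquad\xi^\flat=\xi_D^\loc+\chi^2\tr r(B)(x,x).
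\]

\begin{prop}\label{prop:AE}
We have $\xi^\flat=O(|x|^{-d-\tau/2})$. The kernel of $D$ is finite-dimensional, $\eta_D$ is integrable, $1_{[0,\infty)}(D)-p$ is of trace class, and
\begin{equation}\label{eq:xiflat}
\xi(D)=\int_\Sigma\xi^\flat+\Tr\big(1_{[0,\infty)}(D)-p\big).
\end{equation}
\end{prop}

\begin{proof}
For large $|x|$, the proof of Lemma~\ref{lem:eta} shows that $\xi^\flat(x)$ is the limit \eqref{eq:xilim} with $B$ in place of $D$. This limit does not change if $B$ is multiplied by $R=|x|/10$. Hence
\[
\xi^\flat(x)=\xi^\loc_{RD}(x)+\tr r(RB)(x,x).
\]
In the coordinates $y=x/R$, the operator $RB$ is, on the ball of radius $4$ about our point, the Dirac operator of data that are $O(R^{-\tau})$-close to the flat ones in every $C^j$.

For the flat operator both terms vanish, because odd functions of its symbol are traceless. Cut off the rescaled data inside this ball and interpolate in time to the flat data. Lemma~\ref{lem:small} shows that the first term is $O(R^{-\tau/2})\,|dy|$.

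By \eqref{eq:BD0} and \eqref{eq:Heinz}, $|(v,(B-D_0)u)|\le C\||B|^\tau v\|\,\|D_0u\|$. Lemma~\ref{lem:norm} gives $\|r(RB)-r(RD_0)\|=O(R^{-\tau})$. By (b) and \eqref{eq:interp}, the second term is $O(R^{-\tau/2})\,|dy|$ too. Since $|dy|=R^{-d}|dx|$, the first claim follows.

The operator $1_{[0,\infty)}(D)-p=r(D)-\chi r(B)\chi$ is of trace class by Lemma~\ref{lem:trace}, and its pointwise trace is $\xi_D-\xi^\flat$. So $\xi_D$ is integrable and \eqref{eq:xiflat} holds. Finally, $r(\lambda)+r(-\lambda)=1_{\{0\}}(\lambda)$ and $B$ is injective. Applying Lemma~\ref{lem:trace} to $\pm D$ and $\pm B$ shows that the projection onto $\ker D$ is of trace class.
\end{proof}

\subsection{The charge on an asymptotically flat space-time}\label{sec:AFcharge}
Let $X$ be asymptotically flat, and assume
\begin{equation}\label{eq:nu}
\eps(x)=O(|x|^{-\nu})\qquad\text{for some }\nu>d-1 .
\end{equation}
Fix $\theta<1$ with $\theta\nu>d-1$. Each term in the top degree of $\Adach\wedge\ch(\nabla^E)$ is a product of at least two curvature components. All components are $O(|x|^{-2})$, and the one with a $dt$-leg is $O(|x|^{-\theta\nu})$. So this form is $O(|x|^{-2-\theta\nu})$, hence integrable.

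Let $G_R\subset\Sigma$ be the compact region bounded by the sphere $|x|=R$. Proposition~\ref{prop:flux} gives $\int_{G_R}\Theta=O(R^{d-1-\theta\nu})$. Together with Proposition~\ref{prop:AE} we obtain
\begin{equation}\label{eq:QAF}
Q:=\lim_{R\to\infty}\int_{G_R}q=-\int_\Sigma\alpha+\xi(D_1)-\xi(D_2).
\end{equation}

To identify $Q$ with an index we approximate $X$ by cut-off space-times. Zero modes may appear or disappear along the approximation, so we work with $p$ in place of $P_1$.

\begin{prop}\label{prop:index}
The operator $\Delta$ is compact, and $Q=\ind(P_1,U^{-1}P_2U)$.
\end{prop}

\begin{proof}
Let $X_n$ be the cut-off space-time for $\zeta=1-\zeta_0(x/n)$, and mark its objects by a subscript $n$. The $X_n$ satisfy \eqref{eq:AF} and \eqref{eq:nu} uniformly in $n$, so all estimates above are uniform. Let $B,p,\xi^\flat$ belong to $D_1$ and $B_n,p_n,\xi_n^\flat$ to $D_{1,n}$, with the same $R_0$ and $\chi$. Put $\tilde p=UpU^{-1}$ and $\tilde p_n=U_np_nU_n^{-1}$.

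By Proposition~\ref{prop:compact}, Lemma~\ref{lem:trace}, and \eqref{eq:Dsplit}, $\Delta_n$ is of trace class with trace $-\int\alpha_n+\xi(D_{1,n})-\xi(D_2)$. Subtracting \eqref{eq:xiflat} gives
\begin{equation}\label{eq:n}
\Tr(\tilde p_n-P_2)=-\int_\Sigma\alpha_n+\int_\Sigma\xi_n^\flat-\xi(D_2).
\end{equation}
We pass to the limit in four steps.

\emph{Step 1: the right-hand side.}
Since $B_n=B$ on $|x|<n$, we have $\|\jx^{\tau/2}(B_n-B)u\|\le Cn^{-\tau/2}\|Bu\|$. By \eqref{eq:Heinz} for $B_n$ and Lemma~\ref{lem:norm}, $r(B_n)\to r(B)$ in norm. For $\chi_0\in C_0^\infty$ the operators $\chi_0r(B_n)$ are uniformly bounded from $L^2$ to each $H^k$. By interpolation they converge in these norms, hence in trace norm. The kernels of $r(B_n)$ converge pointwise by \eqref{eq:interp}. Dominated convergence gives $\int\xi_n^\flat\to\int\xi^\flat$ and $\int\alpha_n\to\int\alpha$.

\emph{Step 2: $p_n^2-p_n\to p^2-p$ in trace norm.}
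Put
\[
C_1=\varphi(D_1)\chi-\chi\varphi(B),\qquad C_2=(\varphi^2-\varphi)(D_1)-\chi(\varphi^2-\varphi)(B)\chi .
\]
By (a), these bounded operators have compactly supported kernels, and for large $n$ they are the same for $X_n$ as for $X$. By (b), $C_2$ is of trace class. Since $(\varphi+r)^2=\varphi+r$,
\[
p^2-p=C_2+C_1r(B)\chi+\chi r(B)C_1^*-\chi r(B)(1-\chi^2)r(B)\chi .
\]
The same identity holds for $p_n$ and $B_n$. In each of the last three terms, $r(B)$ stands next to a compactly supported factor. So the claim follows from Step~1.

\emph{Step 3: $\tilde p_n\to\tilde p$ in norm.}
We have $\tilde p_n=\varphi(D_2)+U_nS_nU_n^{-1}$ with $S_n=K_n+\chi r(B_n)\chi$, and likewise for $\tilde p$. The kernels of $K_n$ and $K$ are supported within distance $L_0$ of the diagonal and agree outside a region $|x|\ge n-C$. They are uniformly $O(|x|^{-\theta\nu})$ by Lemma~\ref{lem:small}. Schur's test and Step~1 give $S_n\to S$ in norm. The selfadjoint operator $S$ maps $L^2$ to $H^1$, by Lemma~\ref{lem:uniform} and (b). By Duhamel's formula, $U_n\to U$ in the norm of operators from $H^1$ to $L^2$, and hence also strongly. Thus $U_nS_nU_n^{-1}\to USU^{-1}$ in norm.

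\emph{Step 4: conclusion.}
By Step~3, $\tilde p-P_2$ is compact. Since $P_1-p$ is of trace class, $\Delta$ is compact. The essential spectrum of $\tilde p$ lies in $\{0,1\}$, so we can choose $\lambda_0\in(0,1)$ outside its spectrum. The projections $\Pi_n=1_{(\lambda_0,\infty)}(\tilde p_n)$ converge in norm to $\Pi=1_{(\lambda_0,\infty)}(\tilde p)$. Hence $\ind(\Pi_n,P_2)=\ind(\Pi,P_2)$ for large $n$. Moreover,
\[
\Pi_n-\tilde p_n=\psi(\tilde p_n)(\tilde p_n^2-\tilde p_n),\qquad\psi(\lambda)=\begin{cases}(1-\lambda)^{-1},&\lambda<\lambda_0,\\-\lambda^{-1},&\lambda>\lambda_0 .\end{cases}
\]
By Steps~2 and~3 this converges in trace norm to $\Pi-\tilde p$. The left-hand side of \eqref{eq:n} equals $\ind(\Pi_n,P_2)-\Tr(\Pi_n-\tilde p_n)$. In the limit,
\[
\ind(\Pi,P_2)-\Tr(\Pi-\tilde p)=-\int_\Sigma\alpha+\int_\Sigma\xi^\flat-\xi(D_2).
\]
Now add the identity $\ind(UP_1U^{-1},\Pi)+\Tr(\Pi-\tilde p)=\Tr(P_1-p)$, and use \eqref{eq:xiflat} and \eqref{eq:QAF}.
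\end{proof}

\subsection{Summary and examples}
The results of this section combine as follows.

\begin{theorem}\label{main}
Let $X=\R\times\Sigma$ and $E$ be as in Section~\ref{sec:setup}, with $\dim\Sigma=d$ odd.
\begin{enumerate}
\item Let $d\ge3$, let $X$ be asymptotically flat in the sense of \eqref{eq:AF}, and let $\eps(x)=O(|x|^{-\nu})$ with $\nu>d-1$. Then $D_1$ and $D_2$ have finite-dimensional kernels and integrable $\eta$-densities, $\Adach\wedge\ch(\nabla^E)$ is integrable over $M$, and $P_1-U^{-1}P_2U$ is compact. The charge $Q=\lim_{R\to\infty}\int_{G_R}q$ exists, and
\[
Q=\ind(P_1,U^{-1}P_2U)=-\int_M\Adach\wedge\ch(\nabla^E)+\frac{h(D_1)-h(D_2)+\eta(D_1)-\eta(D_2)}2 .
\]
\item Let $X$ be static outside a compact subset of $\Sigma$. Then $q-\xi_1+\xi_2$ has compact support and
\[
\int_\Sigma(q-\xi_1+\xi_2)=-\int_M\Adach\wedge\ch(\nabla^E).
\]
If in addition $D_2$ has infrared regular ends, then $P_1-U^{-1}P_2U$ is of trace class, $q$ and $\xi_1-\xi_2$ are integrable, and $Q=\ind(P_1,U^{-1}P_2U)$.
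\item Let $X$ have bounded geometry. Then there is an $L$ such that for all $\theta\in(0,1)$ and all bounded Borel sets $G\subset\Sigma$,
\[
\bigg|\int_G(q-\xi_1+\xi_2)+\int_{[0,T]\times G}\Adach\wedge\ch(\nabla^E)\bigg|\le C_\theta\int_{\dist(x,\partial G)\le L}\eps_L^\theta\dA .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) consists of Proposition~\ref{prop:AE}, formula \eqref{eq:QAF}, and Proposition~\ref{prop:index}. Part (3) is Proposition~\ref{prop:flux}. The first statement of (2) is Proposition~\ref{prop:compact}. For the second, apply Lemma~\ref{lem:trace} to $D_1$ and $D_2$ with the same $B$ and $\chi$. This shows that $r(D_1)-r(D_2)$ is of trace class, and so is $\Delta$ by \eqref{eq:Dsplit}.
\end{proof}

For closed $\Sigma$, part (2) reduces to \eqref{eq:BS}. Part (3) gives a formula for the charge per unit volume along any sequence of regions whose boundary collars have negligible relative volume. In part (1) the left-handed field is treated by reversing the orientation. With the convention of \cite{BS16} for its zero modes, it acquires the charge $-Q$, so the chiral charge is $2Q$.

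The following three examples show that the decay rate in (1) is optimal, and that some condition on the ends is needed in the second half of (2).

\begin{exa}[A Coulomb pulse]\label{ex:Coulomb}
Let $X$ be Minkowski space with $d\ge3$ odd, and let $E$ be the trivial line bundle. Choose a smooth real radial function $w$ with $w=|x|^{2-d}$ for $|x|\ge1$, and a nonzero function $e\ge0$ in $C_0^\infty(0,T)$. For $|\mu|\le1$ put
\[
\nabla_t=\mathrm d+i\mu\Big(\int_0^te\Big)\,dw .
\]
Then \eqref{eq:AF} holds, and $\eps=O(|x|^{1-d})$. The operators $D_j$ are gauge equivalent to $D_0$, and the square of the curvature of $E$ vanishes. So the right-hand side of \eqref{eq:BS} is $0$. We show that $q$ is integrable and that $Q$ is not an integer for small $\mu\ne0$.

Let $P=1_{[0,\infty)}(D_0)$ and $w_t=e^{-itD_0}we^{itD_0}$. After a gauge transformation, $\Delta=P-W(T)^{-1}PW(T)$, where $\dot W=i\mu e(t)w_tW$ and $W(0)=1$. The term of first order in $\mu$ is $\mu\Delta'$, where
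\[
\Delta'=i(P^\perp YP-PYP^\perp),\qquad Y=\int e(t)w_t\,dt .
\]
On the quadrant $s,s'\ge0$, the function $\int e(t)e^{it(s+s')}dt$ is the restriction of a Schwartz function of $(s,s')$. Hence $P^\perp YP$ is an integral of $e^{it|D_0|}P^\perp wPe^{it'|D_0|}$ against a Schwartz function of $(t,t')$. Integration by parts shows that $\Delta'$ maps each $H^{-k}$ to $H^k$. The same holds for $\Delta$, uniformly in $\mu$, by Lemma~\ref{lem:uniform}.

Subtracting the constant $w(x)$ from $w$ changes neither $\Delta$ nor $\Delta'$. By the Dyson series and finite propagation speed, the form of $\Delta-\mu\Delta'$ on sections supported in $B(x,1)$ is therefore $O(\mu^2\jx^{2-2d})$. Put $q'=\tr\Delta'(x,x)$. Since $2d-2>d$, \eqref{eq:interp} yields $\int|q-\mu q'|=o(\mu)$.

By symmetry and finite propagation speed, $q'=k*w$ for a compactly supported radial distribution $k$. Computing in momentum space, we find
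\[
\hat k(z)=c_d\int_{\R^d}\big(1-\cos\angle(y,y+z)\big)\,S(|y|+|y+z|)\,dy,\qquad S(s)=\int e(t)\sin(ts)\,dt,
\]
with $c_d\ne0$. As $\hat k(0)=0$ and $w$ is harmonic near infinity, the mean value property shows that $q'$ has compact support. As $z\to0$, $|z|^2\hat w(z)$ tends to a nonzero constant. Moreover, $1-\cos\angle(y,y+z)\le2|z|^2/|y|^2$. By dominated convergence, $\int q'=\lim_{z\to0}\hat k(z)\hat w(z)$ is a nonzero multiple of
\[
\int_0^\infty s^{d-3}S(s)\,ds=(-1)^{(d-3)/2}(d-3)!\int e(t)\,t^{2-d}\,dt\ne0 .
\]
Thus $Q=c'\mu+o(\mu)$ with $c'\neq0$. Physically, the vacuum polarization current carries charge in from infinity.
\end{exa}

\begin{exa}[Fractional charge]
Let $\Sigma=\R\times\mathbb T^2$ be flat, and let $(E,\nabla)$ be pulled back from a line bundle of degree one on the torus. Let $w$ be a smooth function of $x\in\R$ with $w=0$ for $x\le0$ and $w=1$ for $x\ge1$. Put $\nabla_t=\nabla+ia(t)\,dw$, where $a$ vanishes near $t=0$ and is constant near $t=T$. Then $X$ is static outside a compact set. Since $D_1$ and $D_2$ are gauge equivalent, $\xi_1=\xi_2$. Part (2) gives $Q=\pm a(T)/2\pi$, with the sign depending on the orientation. Hence every real number occurs.
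\end{exa}

\begin{exa}[Infinite charge]
Let $\Sigma=\R^2\times\R/2\pi\mathbb Z$ be flat with the periodic spin structure and circle coordinate $\vartheta$. Let $E$ be a line bundle with a constant magnetic field on $\R^2$. Between $t=0$ and $t=T$ we switch on the potential $a\,d\vartheta$, where $a\in C_0^\infty(\R^2)$, $a\not\equiv0$, and $-\delta\le a\le0$ with $\delta=\frac1{10}$. For suitable sign and strength of the magnetic field,
\[
D_2=\begin{pmatrix}-i\partial_\vartheta+a&\mathcal D^*\\ \mathcal D&i\partial_\vartheta-a\end{pmatrix},
\]
where $\mathcal D\mathcal D^*\ge1$ and $\ker\mathcal D$ is an infinite-dimensional space of real analytic functions. The operator $D_1$ is obtained by putting $a=0$.

The spectrum of $D_1$ meets $(-1,1)$ only in $0$, an eigenvalue of infinite multiplicity. The perturbation $D_2-D_1$ is relatively compact and has norm at most $\delta$. So the spectrum of $D_2$ in $(\delta-1,1-\delta)$ lies in $[-\delta,\delta]$. The corresponding spectral subspace is infinite-dimensional and is spanned by eigenfunctions independent of $\vartheta$. This is the familiar splitting of a Landau level, cf.\ \cite{RW}.

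Suppose $D_2(u,v)=\lambda(u,v)$ with $0\le\lambda\le\delta$. Then $\mathcal D^*v=(\lambda-a)u$ and $\mathcal Du=(\lambda+a)v$, so
\[
\|v\|^2\le\|(\lambda-a)u\|^2\le2\delta\,(u,(\lambda-a)u)=2\delta\,((\lambda+a)v,v)\le2\delta^2\|v\|^2 .
\]
Thus $v=0$. Then $u\in\ker\mathcal D$ vanishes on the open set $\{a<0\}$, and so $u=0$. It follows that $\Pi=1_{[-\delta,0)}(D_2)$ has infinite rank.

On both spectra, $r$ agrees with $f-1_{[-\delta,0)}$ for one Schwartz function $f$. By \eqref{eq:Dsplit}, Proposition~\ref{prop:compact}, and the first part of Lemma~\ref{lem:trace}, $\Delta-\Pi$ is of trace class. Therefore $Q=+\infty$, although the electric field has compact support in space-time.
\end{exa}

\section{Conclusion and outlook}

The formula of B\"ar and Strohmaier has a high-energy part, which is local and holds on every complete Cauchy hypersurface, and a low-energy part, which decides whether the charge is a finite integer. On asymptotically flat space-times the low-energy part is always under control. What remains is the flux through spatial infinity. It vanishes for time dependence of order $|x|^{-\nu}$ with $\nu>d-1$, and in general it does not vanish for $\nu=d-1$.

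We have kept the assumption of product structure near $\Sigma_1$ and $\Sigma_2$, which singles out the two vacua, and we have considered only finite time intervals. For infinite times, radiation reaches null infinity, and Example~\ref{ex:Coulomb} suggests that a flux term has to be expected. We have also not characterized the ends for which the charge is always an integer. Infrared regularity is sufficient, but we do not claim that it is necessary.

\appendix
\section{Uniform smoothness}

The construction of almost invariant projections used here is standard; compare G\'erard and Stoskopf \cite{GS} and Shen and Wrochna \cite{SW}. We include it because we need uniform constants and cannot assume that $D_1$ and $D_2$ are invertible.

\begin{lemma}\label{lem:uniform}
If $X$ has bounded geometry, then $U^{\pm1}:H^k\to H^k$ and $\Delta:H^{-k}\to H^k$ are bounded for all $k\in\mathbb Z$. The norms depend only on the bounds for the geometry.
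\end{lemma}

\begin{proof}
The claim for $U$, and for the evolution $U(t)$ up to time $t$, is the usual energy estimate. Let $\Psi^m$ denote the smooth families over $[0,T]$ of classical operators of order $m$ in the uniform pseudodifferential calculus \cite{Shubin}. Put $\mathcal L=\partial_t-i[D(t),\cdot\,]$. Let $\sigma$ be the principal symbol of $D(t)$, so that $\sigma^2=|\xi|^2$, and let $\pi=\frac12(1+\sigma/|\xi|)$.

For each $l\ge0$ we construct a selfadjoint $\Pi\in\Psi^0$ with principal symbol $\pi$, independent of $t$ near $0$ and $T$, such that
\[
\Pi^2-\Pi\in\Psi^{-l-2},\qquad\mathcal L\Pi\in\Psi^{-l}.
\]
Note that if $\Pi^2-\Pi\in\Psi^{-m}$, then the substitution $\Pi\mapsto3\Pi^2-2\Pi^3$ changes $\Pi$ by an element of $\Psi^{-m}$ and improves the error to $\Psi^{-2m}$. For $l=0$, quantize $\pi$ and substitute once.

For the inductive step, let $\rho$ be the symbol of order $-l$ of $\mathcal L\Pi$. Since $\mathcal L(\Pi^2-\Pi)\in\Psi^{-l-1}$, we have $\rho\pi+\pi\rho=\rho$. So $\rho$ anticommutes with $\sigma$. The Hermitian symbol $y=-i\sigma\rho/(2|\xi|^2)$ then satisfies $i[\sigma,y]=\rho$ and $y\pi+\pi y=y$. Adding its quantization to $\Pi$ gives $\mathcal L\Pi\in\Psi^{-l-1}$ and keeps $\Pi^2-\Pi\in\Psi^{-l-2}$. One substitution completes the step.

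Take $l=2k$. Then
\[
\Pi(0)-U^{-1}\Pi(T)U=-\int_0^TU(t)^{-1}(\mathcal L\Pi)U(t)\,dt
\]
maps $H^{-k}$ to $H^k$. It remains to prove the same for $P-\Pi$ at the two endpoints, where $[D,\Pi]$ has order $-l$. The operator $\Pi D\Pi-(1-\Pi)D(1-\Pi)$ has principal symbol $|\xi|$. By G\aa rding's inequality, we can add $m(D)$ for a suitable $m\in C_0^\infty(\R)$ and obtain an operator $\Lambda\ge1$. Its powers define the Sobolev norms. The operator $R=\Pi\Lambda-D\Pi$ maps $H^{-k}$ to $H^k$, and
\[
|D|\,P^\perp\Pi+P^\perp\Pi\,\Lambda=P^\perp R,\qquad\text{hence}\qquad P^\perp\Pi=\int_0^\infty e^{-s|D|}P^\perp R\,e^{-s\Lambda}\,ds .
\]
So $P^\perp\Pi$ maps $H^{-k}$ to $H^k$. The same argument applies to $P(1-\Pi)$, and $P-\Pi=P(1-\Pi)-P^\perp\Pi$. Each step involves only finitely many of the bounds for the geometry.
\end{proof}

\section{A norm estimate at zero energy}

\begin{lemma}\label{lem:norm}
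Let $A$ and $B$ be injective selfadjoint operators with the same domain, and let $0<\gamma<1$. Suppose that $|(v,(A-B)u)|\le\delta\||A|^\gamma v\|\,\|Bu\|$ for all $u,v$ in this domain. Then
\[
\|r(RA)-r(RB)\|\le C_\gamma\,\delta R^{-\gamma}\qquad\text{for all }R>0 .
\]
\end{lemma}

\begin{proof}
The pair $RA,RB$ satisfies the hypothesis with $\delta R^{-\gamma}$ in place of $\delta$, so we may take $R=1$. The resolvent identity and the spectral theorem give
\[
\|(A-z)^{-1}-(B-z)^{-1}\|\le C\delta\,|z|^{1+\gamma}|\operatorname{Im}z|^{-2}.
\]
For $\lambda\ne0$ we have
\[
r(\lambda)=\frac1{2\pi}\int_{-1}^1\frac{dy}{\lambda-iy}+f(\lambda),\qquad f(\lambda)=\frac12-\varphi(\lambda)+\frac1\pi\arctan\lambda .
\]
The first term contributes at most $C\delta\int_0^1y^{\gamma-1}dy$. The function $f$ is a symbol of order $-1$. It has an almost analytic extension with $|\bar\partial\tilde f(z)|\le C\langle z\rangle^{-4}|\operatorname{Im}z|^2$. By the Helffer--Sj\"ostrand formula \cite[Sec.~2.2]{Davies}, it contributes at most $C\delta\int_{\mathbb C}\langle z\rangle^{\gamma-3}\,d^2z$. Both integrals are finite.
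\end{proof}

\end{document}
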